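\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,anchorcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[Asymptotically good LRC via eigenvectors]{Construction of asymptotically good locally repairable codes via eigenvectors in the dual code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\begin{abstract}
Li, Ma and Xing obtained asymptotically good locally repairable codes for many values of the locality $r$ from fixed subfields in the Garcia-Stichtenoth tower. In this paper, we give a short proof of their theorem in which no fixed subfield appears. We start from an ordinary one-point code and impose one parity check on each orbit of a group of order $r+1$. An eigenvector count shows that the checks can be chosen to cost at most a fraction $1/(r+1)$ of the dimension. The same argument removes the term $(r-1)/(q-\sqrt q)$ from their bound.
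\end{abstract}

\maketitle

\section{Introduction}
Locally repairable codes were designed for distributed storage, where a lost symbol should be rebuilt from a few surviving ones. Li, Ma and Xing \cite{LMX19} gave explicit families of such codes over a fixed alphabet, which in many cases beat the Gilbert-Varshamov type bound. The purpose of this paper is to deduce their main theorem from the usual parameters of algebraic geometry codes by elementary linear algebra.

\subsection{Locally repairable codes and some bounds}
All codes below are linear over the finite field $\F_q$, whose characteristic is denoted by $p$.

\begin{defn}
A code has \emph{locality} $r\ge 1$ if each coordinate is, on the code, a function of at most $r$ other coordinates.
\end{defn}

We fix $q$ and $r$, and consider families of $[n,k,d]$-codes with locality $r$ and $n\to\infty$. The rate $R$ and the relative distance $\delta$ of a family refer to the ratios $k/n$ and $d/n$. By the Singleton-type bound of \cite{GHSY12}, one has $R\le \frac{r}{r+1}(1-\delta)$ in the limit, and the problem is to come close to this value.

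\subsection{Known results}
Let $q=\ell^2$ with $\ell=p^w$. Barg, Tamo and Vl\u{a}du\c{t} \cite{BTV17} carried the interpolation construction of Tamo and Barg \cite{TB14} over to curves, and obtained good families for $r+1=\ell$ and for $(r+1)\mid(\ell+1)$. Li, Ma and Xing extended this method to the localities
\begin{equation}\label{eq:r}
r+1=up^v,\qquad 0\le v\le w,\qquad u\mid\gcd(p^v-1,\ell-1).
\end{equation}
Their main theorem \cite[Theorem 1.1]{LMX19} asserts that for every such $r$ there is an explicit family of $q$-ary linear codes with locality $r$ and
\begin{equation}\label{eq:LMX}
R\ge\frac{r}{r+1}\Big(1-\delta-\frac{\sqrt q+r-1}{q-\sqrt q}\Big).
\end{equation}
Chara, Galluccio and Mart\'inez-Moro \cite{CGM22} treated the case $r+1=\ell$ by a variant of the interpolation construction. Using local expansions, Ma and Xing \cite{MX20} proved for every $r$ the bound
\begin{equation}\label{eq:MX}
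R\ge\frac{r}{r+1}\Big(1-\frac1{\sqrt q-1}\Big)-\delta,
\end{equation}
which implies \eqref{eq:LMX} only when $\delta\le r(r-1)/(q-\sqrt q)$.

\subsection{Our results}
We prove the theorem of Li, Ma and Xing in the following sharper form.

\begin{theorem}\label{thm:main}
Let $q=\ell^2$ with $\ell=p^w$, let $r\ge1$ satisfy \eqref{eq:r}, and let $0\le\delta<1-\frac1{\ell-1}$. For every $m\ge2$ there is an explicit $q$-ary linear code with locality $r$, length $n=(\ell-1)\ell^m$, minimum distance at least $\delta n$ and rate
\begin{equation}\label{eq:main}
R\ge\frac{r}{r+1}\Big(1-\delta-\frac1{\sqrt q-1}\Big).
\end{equation}
\end{theorem}

Since
\[
\frac{\sqrt q+r-1}{q-\sqrt q}=\frac1{\sqrt q-1}+\frac{r-1}{q-\sqrt q},
\]
the bound \eqref{eq:main} implies \eqref{eq:LMX}, and it is strictly stronger for $r\ge2$. For $\delta\ge1-\frac1{\ell-1}$ both bounds are vacuous. For the localities \eqref{eq:r}, the bound \eqref{eq:main} also exceeds \eqref{eq:MX} by $\delta/(r+1)$.

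\subsection{Comparison}
The proof in \cite{LMX19} builds the code over the fixed field of a group of automorphisms. It bounds the genus of that field by the Hurwitz formula and introduces an auxiliary function $x$. It then shows that $x$ separates the places of each orbit, shows by valuations that $1,x,\dots,x^{r-1}$ are independent over the fixed field, counts the poles of $x$, and repairs by interpolation. None of these steps occurs here. We keep the tower of \cite{GS96} and the group chosen in \cite{LMX19}, and we use only that the group acts freely on the coordinates of a code and preserves the code.

Our starting point is the construction of Cadambe and Mazumdar \cite{CM15}, which appends $n/(r+1)$ disjoint local checks to a given $[n,k]$-code and may lose $n/(r+1)$ dimensions. Local checks whose coefficients are values of a character occur in the cyclic codes of Tamo, Barg, Goparaju and Calderbank \cite{TBGC16}, where they overlap with the checks that give the distance. Repair by a checksum on curves occurs in \cite{MT16}. What we add is that, for any invariant code, a suitable character forces a large overlap: the span of the local checks meets the dual code in dimension at least $(n-k)/(r+1)$. The loss is therefore at most $k/(r+1)$.

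\section{Preliminaries}
In this section, we state the two standard results on which the proof relies.

\subsection{Algebraic geometry codes}
Let $F/\F_q$ be a function field of genus $g$ with full constant field $\F_q$. Let $\mP$ be a set of $n$ rational places and let $P_\infty\notin\mP$ be another rational place. For an integer $0\le s<n$, the one-point code
\[
C(\mP,sP_\infty)=\{(f(P))_{P\in\mP}: f\in\mL(sP_\infty)\}
\]
has dimension $k$ and minimum distance $d$ satisfying
\begin{equation}\label{eq:goppa}
k\ge s+1-g,\qquad d\ge n-s;
\end{equation}
see \cite[Corollary 2.2.3]{St09}.

We regard words as functions $\mP\to\F_q$. A group acting on $\mP$ acts on words by $(\sigma\bc)(P)=\bc(\sigma^{-1}P)$. For an $\F_q$-automorphism $\sigma$ of $F$ we likewise have $(\sigma f)(P)=f(\sigma^{-1}P)$. So if $\sigma$ fixes $P_\infty$ and permutes $\mP$, then it preserves $\mL(sP_\infty)$ and hence $C(\mP,sP_\infty)$.

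\subsection{Garcia-Stichtenoth function field tower}
Let $q=\ell^2$ and $A=\{a\in\F_q:a^\ell+a=0\}$. As the kernel of the trace to $\F_\ell$, the set $A$ is an $\F_\ell$-vector space with $\ell$ elements. The tower consists of the fields $T_m=\F_q(y_1,\dots,y_m)$, where $y_1$ is transcendental and
\begin{equation}\label{eq:tower}
y_{i+1}^\ell+y_{i+1}=\frac{y_i^{\ell}}{y_i^{\ell-1}+1}\qquad(i\ge1).
\end{equation}

\begin{prop}[{\cite[Section 3]{GS96}}]\label{prop:GS}
For $m\ge2$, the following hold.
\begin{itemize}
\item[(i)] $[T_m:T_{m-1}]=\ell$, the full constant field of $T_m$ is $\F_q$, and $g(T_m)\le\ell^m$.
\item[(ii)] The function $y_1$ has a unique pole $P_\infty$ in $T_m$, and $P_\infty$ is rational.
\item[(iii)] For $\alpha\in\F_q\setminus A$, the zero of $y_1-\alpha$ splits completely in $T_m/T_1$.
\end{itemize}
\end{prop}

From now on, $\mP_m$ denotes the set of places of $T_m$ lying over the places in (iii). These are rational, and their number is $n=(q-\ell)\ell^{m-1}=(\ell-1)\ell^m$. For $P\in\mP_m$, all values $y_i(P)$ are finite and lie in $\F_q\setminus A$. Indeed, if this holds for $y_i$, then the right side of \eqref{eq:tower} is finite and nonzero at $P$, so it holds for $y_{i+1}$.

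\section{Construction of asymptotically good locally repairable codes}
We first show how to give locality to any code with a suitable symmetry, and then exhibit this symmetry in the tower.

\subsection{Construction of locally repairable subcodes via eigenvectors}
In this subsection, $\mG$ is a finite group and $\chi:\mG\to\F_q^*$ is a homomorphism whose kernel $N$ is an elementary abelian $p$-group. Write $|N|=p^v$ and $|\chi(\mG)|=u$, so that $|\mG|=up^v$. For $u=1$, the next lemma is a familiar fact about $p$-groups in characteristic $p$.

\begin{lemma}\label{lem:eigen}
Let $\mG$ act linearly on a finite-dimensional $\F_q$-vector space $V$. For some $j$ with $0\le j<u$, the subspace
\[
V_j=\{x\in V:\sigma x=\chi(\sigma)^jx\text{ for all }\sigma\in\mG\}
\]
has dimension at least $(\dim V)/|\mG|$.
\end{lemma}

\begin{proof}
The nullity of a product of operators is at most the sum of their nullities. Hence:
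\begin{itemize}
\item[$(*)$] if $\prod_{i=1}^e(\tau-\lambda_i)=0$ on a space $M$, with $\lambda_i\in\F_q$, then $\dim\ker(\tau-\lambda_i)\ge(\dim M)/e$ for some $i$.
\end{itemize}
Let $\tau_1,\dots,\tau_v$ generate $N$, and let $M_i\subseteq V$ be the subspace fixed by $\tau_1,\dots,\tau_i$, with $M_0=V$. As $N$ is abelian, $\tau_i$ preserves $M_{i-1}$. Since $(\tau_i-1)^p=\tau_i^p-1=0$, statement $(*)$ gives $\dim M_i\ge(\dim M_{i-1})/p$. Thus $\dim M_v\ge(\dim V)/p^v$.

Choose $\rho\in\mG$ such that $\gamma=\chi(\rho)$ has order $u$. As $N$ is normal, $\rho$ preserves $M_v$. Since $\rho^u\in N$, we have $\prod_{j=0}^{u-1}(\rho-\gamma^j)=\rho^u-1=0$ on $M_v$. By $(*)$, some $\gamma^j$-eigenspace of $\rho$ in $M_v$ has dimension at least $(\dim V)/(up^v)$. This eigenspace lies in $V_j$, because $\rho$ and $N$ generate $\mG$.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $|\mG|=r+1$. Suppose that $\mG$ acts freely on a set $\mP$ of size $n$ and preserves a linear code $C\subseteq\F_q^{\mP}$ of dimension $k$. Then each of the subcodes
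\[
C^{(j)}=\Big\{\bc\in C:\sum_{\sigma\in\mG}\chi(\sigma)^j\,\bc(\sigma^{-1}P)=0\text{ for all }P\in\mP\Big\}\qquad(0\le j<u)
\]
has locality $r$, and at least one of them has dimension at least $\frac{r}{r+1}k$.
\end{theorem}

\begin{proof}
The equation at $P$ expresses $\bc(P)$ in terms of the $r$ other coordinates in the orbit of $P$. This gives the locality.

The dual code $C^\perp$ is also preserved by $\mG$. Put $U=\F_q^{\mP}$, and define $U_j$ as in Lemma \ref{lem:eigen}. Applying the lemma to $V=C^\perp$, we find $j$ with
\[
\dim(C^\perp\cap U_j)\ge\frac{n-k}{r+1}.
\]
The space $U_j$ consists of the words $\bh$ with $\bh(\sigma^{-1}P)=\chi(\sigma)^j\bh(P)$ for all $\sigma$ and $P$. Since the action is free, such a word is specified by one arbitrary value on each orbit. So $\dim U_j=n/(r+1)$, and $U_j$ is spanned by the coefficient vectors of the equations defining $C^{(j)}$. Therefore $C^{(j)}=(C^\perp+U_j)^\perp$, and
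\begin{align*}
\dim C^{(j)}&=k-\dim U_j+\dim(C^\perp\cap U_j)\\
&\ge k-\frac{n}{r+1}+\frac{n-k}{r+1}=\frac{r}{r+1}\,k.\qedhere
\end{align*}
\end{proof}

\subsection{A free action on the tower}
The group below is the one used in \cite{LMX19}. We verify directly all that we need about it.

\begin{prop}\label{prop:group}
Let $r$ satisfy \eqref{eq:r} and let $m\ge2$. There is a group $\mG$ of $r+1$ automorphisms of $T_m/\F_q$ that fixes $P_\infty$, acts freely on $\mP_m$, and has a homomorphism $\chi:\mG\to\F_q^*$ whose kernel is an elementary abelian $p$-group.
\end{prop}

\begin{proof}
For $b\in\F_\ell^*$ and $a\in A$, the substitution
\[
\sigma_{b,a}:(y_1,\dots,y_{m-1},y_m)\mapsto(by_1,\dots,by_{m-1},by_m+a)
\]
multiplies both sides of each equation \eqref{eq:tower} with $i<m$ by $b$. These equations give the minimal polynomials of $y_2,\dots,y_m$, by Proposition \ref{prop:GS}(i). So $\sigma_{b,a}$ defines an automorphism of $T_m$, and $\sigma_{b,a}\sigma_{b',a'}=\sigma_{bb',\,b'a+a'}$.

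Let $t=\gcd(v,w)$ and $K=\F_{p^t}\subseteq\F_\ell$. As $u$ divides $\gcd(p^v-1,p^w-1)=p^t-1$, there is a subgroup $H\subseteq K^*$ of order $u$. As $\dim_KA=w/t\ge v/t$, there is a $K$-subspace $W\subseteq A$ with $p^v$ elements. Then
\[
\mG=\{\sigma_{b,a}:b\in H,\ a\in W\}
\]
is a group of order $up^v$, and $\chi(\sigma_{b,a})=b$ is a homomorphism with kernel isomorphic to $W$.

Since $\sigma_{b,a}$ multiplies $y_1$ by $b$, and $bA=A$, it fixes $P_\infty$ and permutes $\mP_m$. If it fixes $P\in\mP_m$, then $by_1(P)=y_1(P)\ne0$ and $by_m(P)+a=y_m(P)$. Hence $b=1$ and $a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Put $s=\lceil(1-\delta)n\rceil-1$ and $C=C(\mP_m,sP_\infty)$. By \eqref{eq:goppa} and Proposition \ref{prop:GS}(i), the code $C$ has minimum distance at least $n-s>\delta n$ and dimension
\[
k\ge(1-\delta)n-\ell^m=\Big(1-\delta-\frac1{\ell-1}\Big)n.
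\]
The group $\mG$ of Proposition \ref{prop:group} preserves $C$ and acts freely on its coordinates. Take the least $j\in\{0,\dots,u-1\}$ for which $\dim C^{(j)}$ is largest. By Theorem \ref{thm:sub}, the code $C^{(j)}$ has locality $r$ and dimension at least $\frac r{r+1}k$. As a subcode of $C$, it has minimum distance at least $\delta n$. This proves \eqref{eq:main}.

The code is explicit. Since $y_1(\sigma^{-1}P)=\chi(\sigma)y_1(P)$ and $y_1(P)\neq0$, it consists of the words $(f(P))_{P\in\mP_m}$ with $f\in\mL(sP_\infty)$ and
\[
\sum_{P\in O}y_1(P)^jf(P)=0\qquad\text{for every orbit $O$ of $\mG$ in $\mP_m$}.
\]
Given a generator matrix of $C$, we find $j$ and a generator matrix of $C^{(j)}$ by solving $u\le\ell-1$ linear systems.
\end{proof}

\begin{rmk}
Like the construction in \cite{LMX19}, ours starts from a basis of a Riemann-Roch space. Here it is the space $\mL(sP_\infty)$ of $T_m$ itself, and a generator matrix of $C$ can be computed in time polynomial in $n$ by the algorithm of \cite{SAKSD01}.
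\end{rmk}

\end{document}
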